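\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\St}{\mathrm S}

\begin{document}

\title[Orthonormal Strichartz estimates on flat tori]{Strichartz estimates for orthonormal systems on flat tori: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of the summability exponent in the orthonormal Strichartz estimate for the Schr\"odinger equation on every compact flat manifold, at the Burq--G\'erard--Tzvetkov regularity and for all admissible pairs with finite exponents. The estimate holds if and only if $\beta<\beta_{d/2}(p,q)$ and $\beta\le p$, and no compact manifold admits a larger range. This proves, and goes beyond, the ranges conjectured for the torus by Wang--Zhang--Zhang and Ji--Xu--Zhang on the basis of the discrete restriction conjecture. On the square torus of dimension $d\ge2$ we obtain the optimal frequency loss, up to $N^\eps$, for all $p,q\ge2$ and all $\beta\ge1+4/d^2$, and we reduce the single-function loss at the Keel--Tao endpoint from $2/d$ to $1/d$. We also extend the scale-invariant Strichartz estimates of Killip--Visan from rectangular tori to arbitrary flat tori.
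\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $d\ge1$ without boundary, let $\Delta=-\Delta_g\ge 0$, and fix a bounded interval $I$ of positive length. The density of a system of free fermions on $M$ is controlled by the \emph{orthonormal Strichartz estimate}
\begin{equation}\label{eq:str}
\Big\|\sum_j\nu_j|e^{it\Delta}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}\lesssim\|\nu\|_{\ell^\beta},
\end{equation}
where $(f_j)_j$ is any orthonormal system in $H^s(M)$. Let $E_N$ be the span of the eigenfunctions of $\sqrt\Delta$ with eigenvalue at most $N$, where $N\ge2$. The \emph{frequency-localized} form of \eqref{eq:str} is
\begin{equation}\label{eq:loc}
\Big\|\sum_j\nu_j|e^{it\Delta}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}\lesssim N^\sigma\|\nu\|_{\ell^\beta},
\end{equation}
for $L^2$-orthonormal systems in $E_N$. For $\beta=1$ these are single-function estimates. The basic problem is to find how large $\beta$ can be, and how the answer depends on the geometry of $M$.

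\begin{defi}
A pair $(p,q)\in[2,\infty]\times[2,\infty)$ is \emph{admissible} if $\frac1p\le\frac d2(\frac12-\frac1q)$, and \emph{sharp admissible} if equality holds. We put
\[
\gamma=\gamma(p,q)=\frac d2-\frac dq-\frac1p,\qquad \frac1{\beta_{d/2}(p,q)}=\frac2q+\frac2{dp}.
\]
\end{defi}

For $d\ge3$ the admissible region in the $(\frac1q,\frac1p)$-plane is the quadrilateral $OBCD$, where
\[
O=(0,0),\quad B=\big(\tfrac12,0\big),\quad C=\big(\tfrac{d-2}{2d},\tfrac12\big),\quad D=\big(0,\tfrac12\big).
\]
Here $C$ is the Keel--Tao endpoint. The line $\beta_{d/2}=p/2$ joins $O$ to the point $A=(\frac{d-1}{2(d+1)},\frac d{2(d+1)})$ of $BC$. It separates the \emph{subcritical} region $OAB$ from the \emph{supercritical} region $OACD$.

\vskip2mm
\noindent\textbf{Notations.} Implicit constants may depend on $M$, $I$, the exponents and an arbitrarily small $\eps>0$, but not on $N$. We write $e(t)=e^{2\pi it}$, $\langle D\rangle=(1+\Delta)^{1/2}$, $\|f\|_{H^s}=\|\langle D\rangle^sf\|_2$ and $\T^d=\R^d/\Z^d$. The Schatten classes are $\Sch^r$, and $\Sch^\infty$ carries the operator norm. A \emph{flat torus} is the quotient of $\R^d$ by an arbitrary lattice.

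\subsection{Some known results}
On $\R^d$, orthonormal Strichartz estimates were introduced by Frank--Lewin--Lieb--Seiringer \cite{FLLS} and developed in \cite{FS,BHLNS,BLN}; see \cite{GHT} for the remaining endpoint cases. The Euclidean threshold for $\beta$ is $\min\{\beta_{d/2},p/2\}$.

On compact manifolds, Burq--G\'erard--Tzvetkov \cite{BGT} proved \eqref{eq:str} with $\beta=1$ and $s=\gamma$. Nakamura \cite{Na} treated orthonormal systems on $\T^d$ for subcritical sharp admissible pairs; see also \cite{BCM}. General manifolds were studied by Wang--Zhang--Zhang \cite{WZZ} on the sharp line, and by Ji--Xu--Zhang \cite{JXZ} off it.

\begin{thm}[\cite{WZZ,JXZ}]
Let $(p,q)$ be admissible, $p<\infty$ and $s>\gamma$. On every $M$, the estimate \eqref{eq:str} holds if $\beta\le\beta_{d/2}$ and $\beta<p/2$.
\end{thm}

The threshold $p/2$ is optimal on the sphere. On $\T^d$ with $d\ge5$, both papers improve on it by using the following theorem, which we also need.

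\begin{thm}[Bourgain--Demeter]\label{thm:BD}
On every flat torus and for all $f\in E_N$,
\[
\|e^{it\Delta}f\|_{L^{2(d+2)/d}(I\times M)}\lesssim N^\eps\|f\|_2 .
\]
On $\T^d$ the same bound holds for $e^{it\Delta^{\alpha/2}}$ with $\alpha\ge2$.
\end{thm}

The first statement follows from \cite[Theorem 2.2]{BD} by rescaling and periodicity. The second is proved in \cite{WZZ}.

At the point $C$ on $\T^d$, the range obtained in \cite{WZZ} is $\beta<\frac{d(d-3)}{(d-2)^2}$. That paper also proposes the single-function bound
\begin{equation}\label{eq:conj}
\|e^{it\Delta}f\|_{L^2_tL^{2d/(d-2)}_x(I\times\T^d)}\lesssim N^\eps\|f\|_2,\qquad f\in E_N,
\end{equation}
which implies the discrete restriction conjecture for toral eigenfunctions. From it they predict the range $\beta<\frac{d+1}d$ along the segment $AC$. The corresponding predictions in the interiors of $OAC$ and $OCD$ are, respectively \cite[Remark 4.6]{JXZ},
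\begin{equation}\label{eq:pred}
\beta<\frac{(d+1)pq}{2dp+4q},\qquad \beta<\frac{(d+1)(d-2)pq}{2(d+1)(d-2)q-2dp}.
\end{equation}

\subsection{Main new results}
The true range is larger than predicted, and \eqref{eq:conj} is not needed to find it.

\begin{thm}[The exact range]\label{thm:main}
Let $M$ be a compact flat manifold of dimension $d\ge1$, for instance any flat torus. Let $(p,q)$ be admissible with $p<\infty$, let $s=\gamma(p,q)$ and $1\le\beta\le\infty$. Then \eqref{eq:str} holds if and only if
\begin{equation}\label{eq:range}
\beta<\beta_{d/2}(p,q)\qquad\text{and}\qquad\beta\le p .
\end{equation}
The conditions \eqref{eq:range} are necessary on every compact manifold.
\end{thm}

\begin{rem}
Thus the sphere is the worst geometry for \eqref{eq:str}, and flat manifolds are the best. On a flat manifold nothing changes across $OA$. For $d\ge3$ the critical line is instead $\beta_{d/2}=p$, which joins $O$ to the midpoint of $CD$. At $C$ the range is $\beta<\frac d{d-1}$.
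\end{rem}

\begin{rem}\label{rem:corner}
The failure at $s=\gamma$, $\beta=\beta_{d/2}$ comes from the construction used on the line $OA$ in \cite[Example 3.11]{JXZ}. It works for every admissible pair with $q>2$ and for $e^{it\Delta^{\alpha/2}}$; see Appendix \ref{app}. This one case should therefore be removed from \cite[Theorem 1.9(I)]{JXZ} when $\alpha>1$.
\end{rem}

Theorem \ref{thm:main} rests on a localized estimate for all exponents. Put
\begin{gather*}
\sigma_1=d-\frac d\beta,\qquad \sigma_2=d-\frac{2d}q-\frac2{\max\{p/2,\beta\}},\\
\sigma_3=\frac d2-\frac dq,\qquad \sigma_4=\frac d2-\frac{d+2}q .
\end{gather*}
On every compact manifold, \eqref{eq:loc} requires $\sigma\ge\max\{\sigma_1,\sigma_2\}$ (Appendix \ref{app}).

\begin{thm}[Arbitrary flat tori]\label{thm:loc}
Let $M$ be a flat torus, $p,q\in[2,\infty]$ and $\beta\in[1,\infty]$. Then \eqref{eq:loc} holds with $\sigma=\max\{\sigma_1,\sigma_2,\sigma_3\}$, except that an extra factor $\log N$ is allowed when $\sigma_2=\max\{\sigma_1,\sigma_3\}$.
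\end{thm}

\begin{rem}
If $\beta\ge1+2/d$, then $\sigma_3\le\max\{\sigma_1,\sigma_2\}$, so the power of $N$ is optimal for all $p,q$. For admissible pairs with $\beta_{d/2}<p<\infty$, the theorem gives \eqref{eq:loc} at the endpoint $\sigma=2\gamma$, $\beta=\beta_{d/2}$, with no logarithm. For $d\ge3$ this includes the point $C$.
\end{rem}

\begin{thm}[The square torus]\label{thm:square}
Let $M=\T^d$, $p,q\in[2,\infty]$ and $\beta\in[1,\infty]$. Then \eqref{eq:loc} holds for every $\sigma>\max\{\sigma_1,\sigma_2,\sigma_4\}$.
\end{thm}

\begin{rem}
For $d\ge2$ this is optimal, up to $N^\eps$, for all $p,q$ when $\beta\ge1+4/d^2$. It is also optimal for all $\beta$ when $\frac4p+\frac{d-2}q\le\frac d2$. At $C$ with $\beta=1$ it gives \eqref{eq:conj} with $N^{1/d+\eps}$ on the right, for every $d\ge3$. The earlier bounds are $N^{1/2}$ \cite{BGT} and $N^{2/d+\eps}$ \cite{WZZ}. Removing $\sigma_4$ altogether would imply \eqref{eq:conj}, which we do not prove.
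\end{rem}

\begin{thm}[Scale-invariant estimates]\label{thm:scale}
Let $M$ be a flat torus, $1\le\beta<\infty$ and $p=q>\frac{2(d+2)}d\beta$. Then \eqref{eq:loc} holds with $\sigma=d-\frac{2(d+2)}q$. In particular, for $q>\frac{2(d+2)}d$ and $f\in E_N$,
\begin{equation}\label{eq:KV}
\|e^{it\Delta}f\|_{L^q(I\times M)}\lesssim N^{\frac d2-\frac{d+2}q}\|f\|_2 .
\end{equation}
\end{thm}

For rectangular tori, \eqref{eq:KV} is the theorem of Killip--Visan \cite{KV}, whose proof uses the product structure of the kernel. We have not found the non-rectangular case in the literature.

For the fractional equation we do not determine the exact range. However, a short interpolation argument already settles the predictions above.

\begin{cor}[Fractional Schr\"odinger]\label{cor:frac}
Let $M=\T^d$, $d\ge3$ and $\alpha\ge2$. Let $(p,q)$ be admissible with $p/2\le\beta_{d/2}$, and let $s=\gamma$. Then \eqref{eq:str} holds with $e^{it\Delta^{\alpha/2}}$ in place of $e^{it\Delta}$ whenever
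\[
1\le\beta<\min\Big\{\beta_{d/2},\ \frac d{d+2}\,p\Big\}.
\]
For $d\ge4$ this range is strictly larger than $\beta<\frac{d+1}d$ on $(A,C]$, and strictly larger than the ranges \eqref{eq:pred}.
\end{cor}

\subsection{Structure of the paper}
The bounds on general manifolds use dispersion on time intervals of length $1/N$. We use instead the distribution function of the dispersive bound over the whole of $I$. It is governed by an estimate of G\"otze \cite{Go} from the lattice point problem for ellipsoids. Section \ref{sec:loc} combines this with Schatten interpolation to prove Theorem \ref{thm:loc}. Section \ref{sec:glob} proves Theorem \ref{thm:main} and Corollary \ref{cor:frac}. Sections \ref{sec:scale} and \ref{sec:square} prove Theorems \ref{thm:scale} and \ref{thm:square}, and the appendix contains the counterexamples.

\section{Proof of the localized estimates}\label{sec:loc}

Write $M=\R^d/\Lambda^*$ with its probability measure, where $\Lambda^*$ is dual to the frequency lattice $\Lambda$. After rescaling $t$ and $N$ by constants, the propagator $U(t)$ multiplies $e(n\cdot x)$ by $e(t|n|^2/2)$, and $E_N$ is spanned by the frequencies $|n|\le N$. We may assume that $N$ is a large power of $2$. Put $J=I-I$ and
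\[
K(t,x)=\sum_{n\in\Lambda}e^{-\pi|n|^2/N^2}e\big(t|n|^2/2+n\cdot x\big),\qquad H(t)=\sup_x|K(t,x)|\lesssim N^d.
\]

\subsection{Distribution of the dispersive bound}
Consider the lattice
\[
\cL_t=\big\{\big(h/N,\;N(th-m)\big):h\in\Lambda,\ m\in\Lambda^*\big\}\subset\R^{2d}.
\]
Let $\ell(t)$ be the length of its shortest nonzero vector, and let $\mathbb B\subset\R^{2d}$ be the closed ball of radius $1/2$ about $0$. The next two lemmas go back to G\"otze \cite{Go}; see also \cite[Theorem 2.6]{El}. We include short proofs, and the first is used again in Section \ref{sec:scale}.

\begin{lem}\label{lem:weyl}
The set $\cL_t\cap\mathbb B$ spans an isotropic subspace for the standard symplectic form, and
\[
H(t)^2\lesssim N^d\,\#(\cL_t\cap\mathbb B)\lesssim N^d\big(1+\ell(t)^{-d}\big).
\]
\end{lem}

\begin{proof}
Expanding the square gives
\[
|K(t,x)|^2=\sum_{h\in\Lambda}e^{-\pi|h|^2/(2N^2)}e(h\cdot x)\sum_{n\in\Lambda}e^{-2\pi|n+h/2|^2/N^2}e\big(th\cdot(n+h/2)\big).
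\]
Poisson summation in $n$ yields $H(t)^2\lesssim N^d\sum_{v\in\cL_t}e^{-\pi|v|^2/2}$. A ball of radius $1/4$ contains at most $\#(\cL_t\cap\mathbb B)$ points of $\cL_t$, so the first inequality follows.

The symplectic product of two vectors of $\cL_t$ is $m\cdot h'-h\cdot m'\in\Z$. On $\mathbb B$ its modulus is at most $1/4$, so it vanishes on $\cL_t\cap\mathbb B$. Hence $\cL_t\cap\mathbb B$ lies in a subspace of dimension at most $d$. Since it is $\ell(t)$-separated, the second inequality follows.
\end{proof}

\begin{lem}\label{lem:gotze}
For all $\eta>0$ we have $|\{t\in J:\ell(t)\le\eta\}|\lesssim\eta^2$. Consequently,
\begin{equation}\label{eq:dist}
|\{t\in J:H(t)>\lambda\}|\lesssim N^2\lambda^{-4/d}\qquad(\lambda>0).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\eta\le1/4$ is so small that nonzero vectors of $\cL_t$ of length at most $\eta$ have $h\ne0$. For dyadic $R$ with $1\lesssim R\le\eta N$, let $Z_R$ be the set of $t\in J$ for which some $(h,m)$ satisfies
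\[
R\le|h|<2R,\qquad|th-m|\le\eta/N .
\]
Put $\delta=8d\eta/(NR)$. Take $\delta$-separated points $t_i\in Z_R$ in an interval of length $1/(8R^2)$, with associated pairs $(h_i,m_i)$. Then
\[
\big|(h_i\cdot m_k-h_k\cdot m_i)-(t_k-t_i)\,h_i\cdot h_k\big|\le4R\eta/N\le\tfrac14,
\]
while $|(t_k-t_i)\,h_i\cdot h_k|\le\frac12$. So the integer $h_i\cdot m_k-h_k\cdot m_i$ is zero. For $i\ne k$ this gives
\[
|h_i\cdot h_k|\le\frac{4R\eta}{N\delta}\le\frac{|h_i||h_k|}{2d}.
\]
Any $d+1$ of the unit vectors $h_i/|h_i|$ would have a strictly diagonally dominant Gram matrix, which is impossible in $\R^d$. Thus there are at most $d$ points $t_i$. It follows that $|Z_R|\lesssim R^2\delta\approx R\eta/N$, and summing over $R$ proves the first claim.

The bound \eqref{eq:dist} is trivial for $\lambda\lesssim N^{d/2}$. For larger $\lambda$, Lemma \ref{lem:weyl} shows that $H(t)>\lambda$ forces $\ell(t)\lesssim N\lambda^{-2/d}$.
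\end{proof}

\subsection{Duality and Schatten estimates}
From now on we use the coordinates
\[
(a,b,c)=\Big(\frac2p,\frac2q,\frac1\beta\Big)\in[0,1]^3,\qquad\text{and we put}\quad b_0=\frac d{d+2}.
\]
In these coordinates $2\gamma=d-db-a$ and $1/\beta_{d/2}=b+a/d$, while
\[
\sigma_1=d-dc,\quad\sigma_2=d-db-2\min\{a,c\},\quad\sigma_3=\tfrac d2(1-b),\quad\sigma_4=\tfrac d2\big(1-\tfrac b{b_0}\big).
\]
For an operator $\Gamma$ on $E_N$, let $\rho_\Gamma(t,\cdot)$ be the diagonal of the kernel of $U(t)\Gamma U(-t)$. By the spectral theorem, \eqref{eq:loc} is equivalent to the statement
\[
\St(a,b,c;\sigma):\qquad\|\rho_\Gamma\|_{L^{1/a}_tL^{1/b}_x}\lesssim N^\sigma\|\Gamma\|_{\Sch^{1/c}}\quad\text{for all $\Gamma$ on $E_N$}.
\]
This statement becomes weaker as $a$, $b$ or $c$ increases. Since $\Gamma\mapsto\rho_\Gamma$ is linear, complex interpolation shows that the set of valid $(a,b,c;\sigma)$ is convex. Bessel's inequality gives $\St(0,0,0;d)$, and conservation of mass gives $\St(0,1,1;0)$. Theorem \ref{thm:BD} and the triangle inequality give $\St(b_0,b_0,1;\eps)$. Hence, for $0\le c\le1$,
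\begin{equation}\label{eq:easy}
\St(0,c,c;\,d-dc)\qquad\text{and}\qquad\St(b_0c,b_0c,c;\,d-dc+\eps)\qquad\text{hold.}
\end{equation}

For a bounded function $\psi$ on $J$, let $\cK_\psi$ be the operator on $L^2(I\times M)$ with kernel $\psi(t-t')K(t-t',x-x')$. Let $\cN_{a,b,c}(\psi)$ be the best constant in
\[
\|W_1\cK_\psi W_2\|_{\Sch^{1/(1-c)}}\le\cN_{a,b,c}(\psi)\prod_{i=1,2}\|W_i\|_{L_t^{2/(1-a)}L_x^{2/(1-b)}}
\]
for simple functions $W_i$. It is a seminorm in $\psi$. By bilinear complex interpolation it is log-convex in $(a,b,c)$, and up to constants it decreases as $a$, $b$ or $c$ increases.

We have $\cK_1=TT^*$, where $Tf(t)=U(t)\mathcal Gf$ and $\mathcal G$ is the multiplier $e^{-\pi|n|^2/(2N^2)}$. For $W\ge0$,
\[
\iint\rho_\Gamma W^2=\operatorname{Tr}\big(\mathcal G^{-1}\Gamma\mathcal G^{-1}\,T^*W^2T\big).
\]
The operators $T^*W^2T$ and $W\cK_1W$ have the same nonzero singular values, and $\mathcal G^{-1}$ is uniformly bounded on $E_N$. This gives the duality principle of Frank--Sabin \cite{FS} in the form
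\begin{equation}\label{eq:dual}
\cN_{a,b,c}(1)\lesssim N^\sigma\quad\Longrightarrow\quad\St(a,b,c;\sigma).
\end{equation}

\begin{lem}\label{lem:sch}
Suppose that $|\psi|\le1_Z$ and that $H\le\lambda$ on $Z$. If $a\le c$ and $c\ge\frac{1+b}2$, then
\[
\cN_{a,b,c}(\psi)\le\lambda^{1-b}|Z|^a .
\]
\end{lem}

\begin{proof}
The region in question is the convex hull of the six points
\[
(0,1,1),\ (1,1,1);\qquad(0,0,1),\ (1,0,1);\qquad(0,0,\tfrac12),\ (\tfrac12,0,\tfrac12),
\]
so it suffices to check these. Put $w_i(t)=\|W_i(t)\|_{L^{2/(1-b)}_x}$. Regard $W_1\cK_\psi W_2$ as an integral operator in time whose kernel takes values in the operators on $L^2(M)$.

For $b=1$ this kernel has operator norm at most $w_1(t)1_Z(t-t')w_2(t')$. For $b=0$ its Hilbert--Schmidt norm, and hence its operator norm, is at most $\lambda w_1(t)1_Z(t-t')w_2(t')$.

The scalar kernel $w_1(t)1_Z(t-t')w_2(t')$ defines an operator on $L^2_t$ of norm at most $\|w_1\|_2\|w_2\|_2$, and also at most $|Z|\,\|w_1\|_\infty\|w_2\|_\infty$. This settles the first four points. Its $L^2_{t,t'}$ norm is at most $\|w_1\|_2\|w_2\|_2$ and, by Young's inequality, at most $|Z|^{1/2}\|w_1\|_4\|w_2\|_4$. This settles the last two.
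\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}
Replacing $a$ by $\min\{a,c\}$ does not change any $\sigma_i$, so we assume $a\le c$.

Suppose first that $c\ge\frac{1+b}2$, which is equivalent to $\sigma_1\le\sigma_3$. Split $J$ into the set $\{H\le N^{d/2}\}$ and the sets $\{\lambda/2<H\le\lambda\}$ with $\lambda=2^kN^{d/2}\lesssim N^d$, $k\ge1$. Lemma \ref{lem:sch} and \eqref{eq:dist} give
\[
\cN_{a,b,c}(1)\lesssim\sum_{N^{d/2}\le\lambda\lesssim N^d}\lambda^{1-b}\big(N^2\lambda^{-4/d}\big)^a .
\]
This is a geometric series whose first term is $N^{\sigma_3}$ and whose last term is comparable to $N^{\sigma_2}$. Its sum is $O(N^{\max\{\sigma_2,\sigma_3\}})$, with an extra $\log N$ if $\sigma_2=\sigma_3$. Now apply \eqref{eq:dual}.

If $c\le b$, the first estimate in \eqref{eq:easy} gives the exponent $\sigma_1$.

Finally, let $b<c<\frac{1+b}2$ and put $\theta=2c-b\in(0,1)$. The point $(a,b,c)/\theta$ lies in $[0,1]^3$ and belongs to the first case, with $\sigma_3=\sigma_1$ there. Interpolate between this point and $\St(0,0,0;d)$. Since $d-\sigma_1$ and $d-\sigma_2$ are homogeneous of degree one, we obtain the exponent $\max\{\sigma_1,\sigma_2\}$ at $(a,b,c)$, with a logarithm only if $\sigma_1=\sigma_2$. \qed

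\section{Proof of the global estimates}\label{sec:glob}

\subsection{A gain below the threshold}

\begin{prop}\label{prop:gain}
Let $M$ be a flat torus and let $(p,q)$ be admissible with $p<\infty$. If $1\le\beta<\min\{\beta_{d/2},p\}$, then \eqref{eq:loc} holds with some $\sigma<2\gamma$.
\end{prop}

\begin{proof}
We have $a>0$, $0<b<1$ and $c>c_*:=\max\{b+a/d,\,a/2\}$. Hence $\sigma_1,\sigma_2<2\gamma$. Admissibility means exactly that $\sigma_3\le2\gamma$, with equality only for sharp pairs. So Theorem \ref{thm:loc} proves the claim for non-sharp pairs.

Let the pair be sharp, so that $a=\frac d2(1-b)=2\gamma$. We first treat $c=1$. If $b\ge b_0$, then $(a,b)$ lies on the segment from $(b_0,b_0)$ to $(0,1)$, and $\St(a,b,1;\eps)$ holds. If $b<b_0$, then $a>b_0$, so $\St(a,b_0,1;\eps)$ holds. For $b'<b$ close to $b$, Theorem \ref{thm:loc} gives $\St(a,b',1;\frac d2(1-b'))$, because $\sigma_1=0$ and $\sigma_2$ is close to $0$ at that point. Since $\eps<\frac d2(1-b_0)$, interpolation gives $\St(a,b,1;\sigma)$ with $\sigma<\frac d2(1-b)=2\gamma$.

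For general $c$, choose $c'\in(c_*,c)$. Theorem \ref{thm:loc} gives $\St(a,b,c';2\gamma)$. Interpolating with the case $c=1$ gives a strict gain at $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Necessity is proved in Appendix \ref{app}. By Bieberbach's theorem, a compact flat manifold is finitely covered by a flat torus. Pull-back commutes with $\Delta$ and preserves the normalized $L^q$ norms, so we may assume that $M$ is a flat torus. We may also assume that the system is finite and that $\nu_j\ge0$.

The functions $g_j=\langle D\rangle^\gamma f_j$ are orthonormal in $L^2$. Put $\Gamma=\sum_j\nu_j|g_j\rangle\langle g_j|$. For $l\ge0$, let $P_l$ be the orthogonal projection onto the frequencies with $2^l\le\langle D\rangle<2^{l+1}$. Define the $\ell^2$-valued functions
\[
u=\big(\sqrt{\nu_j}\,U(t)f_j\big)_j,\qquad u_l=P_lu .
\]
We must prove that $\|u\|_{L^p_tL^q_x}^2\lesssim\|\Gamma\|_{\Sch^\beta}$. Note that $|u_l|^2=\rho_{\Gamma_l}$, where
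\begin{equation}\label{eq:piece}
\Gamma_l=\langle D\rangle^{-\gamma}P_l\Gamma P_l\langle D\rangle^{-\gamma},\qquad\|\Gamma_l\|_{\Sch^\beta}\lesssim2^{-2l\gamma}\|P_l\Gamma P_l\|_{\Sch^\beta}.
\end{equation}

(I) Suppose that $\beta<\min\{\beta_{d/2},p\}$. Proposition \ref{prop:gain} gives
\[
\|u_l\|_{L^p_tL^q_x}^2\lesssim2^{-l(2\gamma-\sigma)}\|\Gamma\|_{\Sch^\beta},
\]
and we sum over $l$.

(II) Suppose that $\beta=p<\beta_{d/2}$, that is, $c=a/2>b+a/d$. The pair is not sharp, since for a sharp pair $b+a/d=\frac{1+b}2\ge\frac a2$. Hence at the point $(c,b,c)$ we have $\sigma_2=2\gamma>\max\{\sigma_1,\sigma_3\}$. The strict inequality persists when $b$ is perturbed. Choose $q_0<q<q_1$ close to $q$. Theorem \ref{thm:loc} at $(c,2/q_i,c)$ and \eqref{eq:piece} give
\[
\|u_l\|_{L^{2\beta}_tL^{q_i}_x}\lesssim2^{ld(\frac1q-\frac1{q_i})}\|P_l\Gamma P_l\|_{\Sch^\beta}^{1/2}.
\]
Put
\[
\omega_l(t)=\max_{i=0,1}2^{-ld(\frac1q-\frac1{q_i})}\|u_l(t)\|_{L^{q_i}},
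\]
and define $\theta$ by $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. We apply the $J$-method description of $L^q=(L^{q_0},L^{q_1})_{\theta,q}$ \cite[Chapters 3 and 5]{BL} to $\sum_l|u_l(t)|$. It gives
\[
\|u(t)\|_{L^q}\lesssim\|(\omega_l(t))_l\|_{\ell^q}\le\|(\omega_l(t))_l\|_{\ell^{2\beta}},
\]
where the last step uses $q>2\beta$, which follows from $c>b$. Therefore
\[
\|u\|_{L^{2\beta}_tL^q_x}^{2\beta}\lesssim\sum_l\|\omega_l\|_{L^{2\beta}_t}^{2\beta}\lesssim\sum_l\|P_l\Gamma P_l\|_{\Sch^\beta}^\beta\le\|\Gamma\|_{\Sch^\beta}^\beta
\]
by the pinching inequality. Since $2\beta>p$ and $I$ is bounded, this finishes the proof. \qed

\subsection{Proof of Corollary \ref{cor:frac}}
By Theorem \ref{thm:BD}, the estimates \eqref{eq:easy} hold for the fractional flow. The density has spatial frequencies $O(N)$, so Bernstein's inequality in $x$ gives
\[
\St\big(a,b,c;\ \max\{d-dc,\ d-db-2b_0c\}+\eps\big)\qquad\text{if }a\ge b_0c .
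\]
For small $\eps$ this exponent is less than $2\gamma$ when
\[
c>c_{**}:=\max\{b+a/d,\ a/(2b_0)\}.
\]
It suffices to take $c$ close to $c_{**}$. Then $a\ge b_0c$, because $c_{**}\le a$. We conclude as in part (I) above.

Now let $d\ge4$, so that $\frac1{2b_0}\le\frac{d-1}d$. In $OAC$ we have $b\ge\frac{d-2}da$, and so $c_{**}=b+a/d$. The predicted threshold for $c$ is $\frac d{d+1}(b+2a/d)$, which equals $\frac d{d+1}$ on $AC$. It exceeds $c_{**}$ whenever $b<\frac{d-1}da$, that is, off the line $OA$. In $OCD$ we have $b\le\frac{d-2}da$, and so $c_{**}\le\frac{d-1}da$. The predicted threshold there is $a-\frac{db}{(d+1)(d-2)}\ge\frac d{d+1}a$, which is larger. \qed

\section{Scale-invariant estimates on arbitrary flat tori}\label{sec:scale}

We follow the $\eps$-removal scheme of Bourgain \cite{Bo} and Killip--Visan \cite{KV}. What is new is the description of the major arcs for a general lattice, and a large sieve bound adapted to them.

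\subsection{Structure of the major arcs}

\begin{lem}\label{lem:struct}
There is $\kappa>0$ such that the following holds for $2\le L\le N^\kappa$. There are an integer $1\le\cD\lesssim L^{2d}$ and numbers $\theta_1,\dots,\theta_d\approx\cD^{1/d}$ such that every $t\in J$ with $H(t)\ge N^d/L$ admits a reduced fraction $j/r$ with
\[
r\lesssim L^4,\qquad\max_i|t-j\theta_i/r|\lesssim L^2N^{-2},
\]
and
\[
H(t)^{2/d}\lesssim\frac{g(r)}r\sum_{i=1}^d\frac{N^2}{1+N^2|t-j\theta_i/r|},\qquad\text{where }g(r)=\gcd(\cD,r^d)^{1/d}.
\]
\end{lem}

\begin{proof}
Fix such a $t$. Let $\mathcal M$ be the intersection of $\cL_t$ with the span of $\cL_t\cap\mathbb B$. It is isotropic, of rank $k\le d$, and its successive minima satisfy $N^{-1}\lesssim\ell_1\le\dots\le\ell_k\le\frac12$. By Lemma \ref{lem:weyl} and Minkowski's second theorem,
\begin{equation}\label{eq:covol}
H(t)^2\lesssim\frac{N^d}{\ell_1\cdots\ell_k}\approx\frac{N^d}{\operatorname{covol}\mathcal M}.
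\end{equation}
Thus $\ell_1\cdots\ell_k\lesssim L^2N^{-d}$. For small $\kappa$ this forces $k=d$ and $\ell_d\lesssim L^2/N$. So $\mathcal M$ has a basis given by pairs $(h_i,m_i)$ with $|h_i|\lesssim L^2$ and $|th_i-m_i|\lesssim L^2N^{-2}$.

The $h_i$ are linearly independent. Otherwise Cramer's rule gives a nontrivial relation $\sum n_ih_i=0$ with integers $|n_i|\lesssim L^{2d}$. Then $|\sum n_im_i|\lesssim L^{2d+2}N^{-2}$, so $\sum n_im_i=0$ too, which is impossible for a basis.

Define a linear map $R_t$ by $R_th_i=m_i$. It is symmetric, because $\mathcal M$ is isotropic. Let $\Lambda_t$ be the lattice generated by the $h_i$, and let $\iota_t=[\Lambda:\Lambda_t]$. Then
\[
\mathcal M=\{(h/N,\,N(t-R_t)h):h\in\Lambda_t\},
\]
so \eqref{eq:covol} becomes
\begin{equation}\label{eq:HR}
H(t)^2\lesssim N^{2d}\,\iota_t^{-1}\det\big(1+N^4(t-R_t)^2\big)^{-1/2}.
\end{equation}
In particular, $\iota_t\lesssim L^2$ and $\|t-R_t\|\lesssim L^2N^{-2}$.

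Fix a basis $(v_i)$ of $\Lambda$. The entries $R_tv_i\cdot v_k$ lie in $\iota_t^{-1}\Z$ and equal $t\,v_i\cdot v_k+O(L^2N^{-2})$. For two of our times $t,t'$, list the entries of $R_t$ and $R_{t'}$ as the two rows of an array. Each $2\times2$ minor of this array is $O(L^2N^{-2})$ and is a rational number with denominator $O(L^4)$. So it vanishes, and all the $R_t$ are proportional.

If they are all zero, take $\cD=\theta_i=r=1$ and $j=0$. Otherwise choose $t_0$ with $R_{t_0}\ne0$. Then $|t_0|\gtrsim L^{-2}$, so every eigenvalue of $R_{t_0}$ lies between $t_0/2$ and $2t_0$. Put $R_*=\pm\iota_{t_0}R_{t_0}$, with the sign that makes it positive definite. Its matrix $(R_*v_i\cdot v_k)$ has integer entries of size $O(L^2)$. Let $\cD$ be the determinant of this matrix, and let $\theta_i$ be the eigenvalues of the map $R_*$. They are comparable to each other, so $\theta_i\approx\cD^{1/d}$.

Each $R_t$ equals $(j/r)R_*$ for a reduced fraction with $r\lesssim L^4$. Moreover, $\Lambda_t\subset\{h\in\Lambda:R_*h\in r\Lambda^*\}$. By the Smith normal form, the size of the kernel of $R_*$ modulo $r$ divides both $\cD$ and $r^d$. Hence $\iota_t\ge r^d/\gcd(\cD,r^d)$. Insert this into \eqref{eq:HR}, take $d$-th roots, and apply the arithmetic--geometric mean inequality.
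\end{proof}

\subsection{A large sieve bound}

\begin{lem}\label{lem:sieve}
For every $\eps>0$ there is $\kappa>0$ with the following property. Let $2\le L\le N^\kappa$, let $\psi=1_{\{H\ge N^d/L\}}$, and let $X\subset I$ satisfy $|X|\lesssim L^5N^{-2}$. Then the operator with kernel $(\psi H^{2/d})(t-t')$ has norm $O(L^\eps)$ on $L^2(X)$.
\end{lem}

\begin{proof}
Choose a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $J\cup[-1,1]$ and $\operatorname{supp}\widehat\phi\subset[-1,1]$. By Lemma \ref{lem:struct}, the function $\psi H^{2/d}$ is dominated on $J$ by a sum of $O(\log L)$ functions
\[
w(t)=\phi(t)\sum_{r\le Q}\frac{g(r)}r\sum_{j\in\Z}\frac1\delta\,\phi\Big(\frac{t-j\theta/r}\delta\Big).
\]
Here $Q\approx L^4$, $\theta$ is one of the $\theta_i$, and $\delta$ is dyadic with $N^{-2}\le\delta\lesssim L^2N^{-2}$. By Poisson summation,
\[
w(t)=\frac{\phi(t)}\theta\sum_{|k|\le\theta N^2}\widehat\phi\Big(\frac{\delta k}\theta\Big)\Big(\sum_{r\le Q,\ r\mid k}g(r)\Big)e\Big(\frac{kt}\theta\Big).
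\]
The inner sum is at most $g(k)\tau_Q(k)$, where $\tau_Q(k)$ counts the divisors $r\le Q$ of $k$, and $g(0)=\cD^{1/d}$. Write $w=w_1+w_2$, where $w_1$ collects the terms with $\tau_Q(k)\le L^\eps$.

Let $\cD'$ divide $\cD$. The integers $k$ with $\cD'\mid k^d$ are the multiples of an integer that is at least $\cD'^{1/d}$. Since $\theta\gtrsim\cD'^{1/d}$, an interval of length $2\theta$ contains $O(\theta/\cD'^{1/d})$ of them. Grouping the $k$ by the value of $\gcd(\cD,k^d)$ and using the divisor bound, we get
\[
|\widehat{w_1}(\omega)|\lesssim\frac{L^\eps}\theta\sum_{|k-\theta\omega|\le\theta}g(k)\lesssim L^\eps\sum_{\cD'\mid\cD}1\lesssim L^{2\eps}.
\]

Next fix an integer $n\ge1+8/\eps$, and assume that $\kappa\le1/(2n)$. Since $\theta\lesssim L^2$, the divisor bound gives
\[
\sum_{|k|\le\theta N^2}\tau_Q(k)^n\le\sum_{r_1,\dots,r_n\le Q}\Big(\frac{2\theta N^2}{\operatorname{lcm}(r_1,\dots,r_n)}+1\Big)\lesssim\theta N^2L+Q^n\lesssim N^2L^3 .
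\]
As $g(k)\lesssim\theta$, it follows that
\[
\|w_2\|_\infty\lesssim L^{-\eps(n-1)}N^2L^3\le N^2L^{-5}.
\]
Convolution with $w$ therefore has norm at most $\|\widehat{w_1}\|_\infty+\|w_2\|_\infty|X|\lesssim L^{2\eps}$ on $L^2(X)$. Sum over the $O(\log L)$ pieces and rename $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scale}}
Let $f\in E_N$ with $\|f\|_2=1$, and put $u=U(t)f$. For $0<\lambda\le N^{d/2}$, let $\Omega=\{|u|>\lambda\}\subset I\times M$ and $L=50N^d/\lambda^2$. We claim that, for every $\eps>0$,
\begin{equation}\label{eq:level}
|\Omega|\lesssim L^\eps\lambda^{-2(d+2)/d}.
\end{equation}
If $L>N^\kappa$, with $\kappa$ as in Lemma \ref{lem:sieve}, this follows from Theorem \ref{thm:BD}. So let $L\le N^\kappa$.

Put $\mu(t)=|\{x:(t,x)\in\Omega\}|$ and $X=\{\mu>0\}$. Theorem \ref{thm:loc} gives $\St(\frac15,0,1;d-\frac25)$. Hence $\lambda^{10}|X|\lesssim N^{5d-2}$, that is, $|X|\lesssim L^5N^{-2}$.

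Let $\Phi=1_\Omega u/|u|$, and let $\psi$ be as in Lemma \ref{lem:sieve}. We have $u=T\mathcal G^{-1}f$ and $\|\mathcal G^{-1}f\|_2^2\le e^\pi<25$. Therefore
\[
\lambda^2|\Omega|^2\le25\langle\cK_1\Phi,\Phi\rangle\le\tfrac12\lambda^2|\Omega|^2+25|\langle\cK_\psi\Phi,\Phi\rangle| .
\]
Write $\mu=\mu(t)$ and $\mu'=\mu(t')$. The $L^1\to L^\infty$ and $L^2\to L^2$ bounds at fixed times give
\[
|\langle K(t-t',\cdot)*\Phi(t'),\Phi(t)\rangle|\le\min\big\{H\mu\mu',\sqrt{\mu\mu'}\big\}\le\big(H^{2/d}\sqrt{\mu\mu'}\big)^{b_0}(\mu\mu')^{1-b_0},
\]
where $H=H(t-t')$. By H\"older's inequality and Lemma \ref{lem:sieve},
\[
\lambda^2|\Omega|^2\lesssim\big(L^\eps|\Omega|\big)^{b_0}|\Omega|^{2(1-b_0)} .
\]
This rearranges to \eqref{eq:level}.

Since $|u|\lesssim N^{d/2}$, integrating \eqref{eq:level} against $\lambda^{q-1}d\lambda$ with $\eps$ small gives \eqref{eq:KV}. Thus $\St(b,b,1;d-(d+2)b)$ holds for $b<b_0$. Interpolation with $\St(0,0,0;d)$ gives $\St(b,b,c;d-(d+2)b)$ for $b<b_0c$. \qed

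\section{Improvements on the square torus}\label{sec:square}

Let $\Lambda=\Z^d$. The flow has period $2$, so we take $I=[0,2]$. Here we can exploit cancellation among the major arcs. The decomposition below is Bourgain's \cite{Bo}, with the mean-zero normalization used for toral eigenfunctions in \cite{BD2}.

\subsection{Decomposition of the kernel}
Fix a smooth even function $\chi$, nonincreasing in $|t|$, with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Let $\kappa$ be a small dyadic constant, and let $Q,\delta$ be dyadic with
\[
1\le Q\le\kappa N,\qquad N^{-2}\le\delta\le\kappa/(NQ).
\]
Put $\chi_\delta(t)=\chi(t/\delta)-\chi(2t/\delta)$ for $\delta>N^{-2}$, and $\chi_{N^{-2}}(t)=\chi(N^2t)$. Define the $1$-periodic functions
\[
\psi_{Q,\delta}(t)=\sum_{Q\le r<2Q}\ \sum_{\gcd(j,r)=1}\chi_\delta(t-j/r),\qquad\psi_0=1-\sum_{Q,\delta}\psi_{Q,\delta}.
\]
For small $\kappa$, the arcs $|t-j/r|\le2\kappa/(NQ)$ are pairwise disjoint and occupy at most half of a period. Hence $0\le\psi_0\le1$ and $\widehat{\psi_0}(0)\ge\frac12$. The support of $\psi_{Q,\delta}$ has measure $O(Q^2\delta)$ in a period.

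The kernel $K$ is a product of one-dimensional kernels, so we use Lemma \ref{lem:weyl} with $d=1$. In that case $\cL_t$ has covolume one. If $v\in\cL_t$ is primitive, then $\ell(t)\ge\min\{|v|,|v|^{-1}\}$. Where $\psi_{Q,\delta}\ne0$, the primitive vector $(r/N,N(rt-j))$ has length $\approx NQ\delta\lesssim1$. On the other hand, $\ell(t)\le\kappa$ implies $\psi_0(t)=0$. Therefore
\begin{equation}\label{eq:arcs}
H\lesssim(Q\delta)^{-d/2}\ \text{ where }\psi_{Q,\delta}\ne0,\qquad H\lesssim N^{d/2}\ \text{ where }\psi_0\ne0 .
\end{equation}

Let $k\ne0$. The Ramanujan sum $\sum_{j\bmod r,\ \gcd(j,r)=1}e(jk/r)$ is at most $\gcd(r,k)$ in modulus. Also $\sum_{r<2Q}\gcd(r,k)\lesssim Q|k|^\eps$ and $|\widehat{\chi_\delta}(k)|\lesssim\delta(1+\delta|k|)^{-1}$. Hence
\[
|\widehat{\psi_{Q,\delta}}(k)|\lesssim N^\eps Q\delta,\qquad|\widehat{\psi_0}(k)|\lesssim N^{\eps-1}\qquad(k\ne0).
\]
Now put
\[
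\widetilde\psi_{Q,\delta}=\psi_{Q,\delta}-\frac{\widehat{\psi_{Q,\delta}}(0)}{\widehat{\psi_0}(0)}\,\psi_0,\qquad\text{so that}\qquad1=\sum_{Q,\delta}\widetilde\psi_{Q,\delta}+\frac{\psi_0}{\widehat{\psi_0}(0)} .
\]
The function $\widetilde\psi_{Q,\delta}$ has mean zero. Since $Q^2\delta/N\le Q\delta$, all its Fourier coefficients are $O(N^\eps Q\delta)$.

\begin{prop}\label{prop:sq}
If $b\le a\le c$ and $c\ge\frac12+\frac b{2b_0}$, then
\[
\cN_{a,b,c}(1)\lesssim N^{\max\{\sigma_2,\sigma_4\}+\eps}.
\]
\end{prop}

\begin{proof}
The hypotheses imply $b\le b_0$ and $c\ge\frac{1+b}2$. Write $\widetilde\psi=\widetilde\psi_{Q,\delta}$.

The operator $\cK_{\widetilde\psi}$ is a convolution on $(\R/2\Z)\times\T^d$. Its multiplier is bounded by $2\sup_k|\widehat{\widetilde\psi}(k)|$, so
\[
\cN_{1,1,1}(\widetilde\psi)\lesssim N^\eps Q\delta .
\]
For $a'\le c'$ and $c'\ge\frac12$, Lemma \ref{lem:sch} and \eqref{eq:arcs} give
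\[
\cN_{a',0,c'}(\widetilde\psi)\lesssim(Q\delta)^{-d/2}(Q^2\delta)^{a'}+Q^2\delta N^{d/2}\lesssim(Q\delta)^{-d/2}(Q^2\delta)^{a'},
\]
because $Q\delta\le1/N$ and $Q^2\delta\le1$. Interpolating with $a'=\frac{a-b}{1-b}$ and $c'=\frac{c-b}{1-b}$, we obtain
\[
\cN_{a,b,c}(\widetilde\psi)\lesssim N^\eps(Q\delta)^{b-\frac d2(1-b)}(Q^2\delta)^{a-b}.
\]
The right side is a monomial in $(Q,\delta)$. It is therefore bounded by its values at the corners $(1,N^{-2})$, $(1,N^{-1})$ and $(N,N^{-2})$. Apart from $N^\eps$, these values are $N^{\sigma_2}$, $N^{\sigma_4-(a-b)}$ and $N^{\sigma_4}$. Hence
\begin{equation}\label{eq:major}
\sum_{Q,\delta}\cN_{a,b,c}(\widetilde\psi_{Q,\delta})\lesssim N^{\max\{\sigma_2,\sigma_4\}+\eps}.
\end{equation}

It remains to treat $\psi_0$. Apply Theorem \ref{thm:BD} on dyadic frequency shells and sum, using the Gaussian decay of $\mathcal G$. This gives $\|T\|_{L^2\to L^{2(d+2)/d}}\lesssim N^\eps$, so $\cN_{b_0,b_0,1}(1)\lesssim N^\eps$. At $(b_0,b_0,1)$ we have $\sigma_2=\sigma_4=0$. Subtracting the major arcs and using \eqref{eq:major}, we get
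\[
\cN_{b_0,b_0,1}(\psi_0)\lesssim N^\eps .
\]
Lemma \ref{lem:sch} and \eqref{eq:arcs} give $\cN_{0,0,1/2}(\psi_0)\lesssim N^{d/2}$. Interpolation then bounds $\cN(\psi_0)$ by $N^{\sigma_4+\eps}$ at the point $(b,b,\frac12+\frac b{2b_0})$. By monotonicity the same bound holds at $(a,b,c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:square}}
As before, assume $a\le c$. The case $b\ge c$ is covered by \eqref{eq:easy}.

Suppose that $b\le a\le c$. If $b\ge b_0c$, the second estimate in \eqref{eq:easy} gives the exponent $\sigma_1+\eps$. Otherwise put $\theta=2c-b/b_0>c$. If $\theta\ge1$, use Proposition \ref{prop:sq} and \eqref{eq:dual}. If $\theta<1$, the proposition applies at $(a,b,c)/\theta$, where $\sigma_4=\sigma_1$. Interpolation with $\St(0,0,0;d)$ then gives $\max\{\sigma_1,\sigma_2\}+\eps$ at $(a,b,c)$.

Finally, let $a<b<c$ and put $\theta=b-a$. Then
\[
(a,b,c)=\theta\,(0,1,1)+(1-\theta)(a',a',c')\qquad\text{with }0\le a'\le c'\le1 .
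\]
At $(a',a',c')$ we have $\sigma_4=\sigma_2/2\le\max\{\sigma_1,\sigma_2\}$, so the previous case gives the exponent $\max\{\sigma_1,\sigma_2\}+\eps$ there. The functions $\sigma_1,\sigma_2$ are affine on $\{a\le c\}$ and vanish at $(0,1,1)$. Interpolation with $\St(0,1,1;0)$ completes the proof. \qed

\begin{rem}
Let $d\ge2$ and suppose that $\sigma_4>\max\{\sigma_1,\sigma_2\}$. Then $b<b_0(2c-1)$ and $2c>\frac d2-\frac{d-2}2b$. Eliminating $b$ gives $c>\frac{d^2}{d^2+4}$. This is why Theorem \ref{thm:square} is optimal for $\beta\ge1+4/d^2$.
\end{rem}

\appendix
\section{Necessary conditions}\label{app}

Let $M$ be any compact manifold. Let $(e_j)_j$ be an orthonormal eigenbasis with $\sqrt\Delta\,e_j=\lambda_je_j$. We use Weyl's law $\dim E_N\approx N^d$ and the standard Bernstein inequality $\|\varphi\|_\infty\lesssim N^{d/q}\|\varphi\|_q$ for $\varphi\in E_N$.

\subsection{The localized estimate}
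Take all the $e_j$ in $E_N$, with $\nu_j=1$. At every time the density has integral $\dim E_N$. So \eqref{eq:loc} forces $N^d\lesssim N^{\sigma+d/\beta}$, that is, $\sigma\ge\sigma_1$.

Let $\Pi_N$ be the kernel of the projection onto $E_N$. Choose $x_0$ with $\Pi_N(x_0,x_0)\gtrsim N^d$, and put
\[
\varphi=\Pi_N(\cdot,x_0)/\Pi_N(x_0,x_0)^{1/2}.
\]
Then $\|\varphi\|_2=1$ and $\varphi(x_0)\gtrsim N^{d/2}$. Moreover, $\|e^{it\Delta}\varphi-\varphi\|_\infty\lesssim N^{d/2}|t|N^2$. By Bernstein's inequality, for a small constant $\kappa$,
\[
\|e^{it\Delta}\varphi\|_q^2\gtrsim N^{d-2d/q}\qquad\text{for }|t|\le\kappa N^{-2}.
\]
A single time translate of $\varphi$ gives $\sigma\ge d-\frac{2d}q-\frac4p$.

Now choose $O(N^2)$ times $t_k$ such that every point of $I$ lies within $\kappa N^{-2}$ of one of them. Let $(f_j)_j$ be an orthonormal basis of the span of the functions $e^{-it_k\Delta}\varphi$, and take $\nu_j=1$. By the Cauchy--Schwarz inequality,
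\[
\sum_j|e^{it\Delta}f_j|^2\ge|e^{i(t-t_k)\Delta}\varphi|^2\qquad\text{for every }k .
\]
Hence \eqref{eq:loc} forces $N^{d-2d/q}\lesssim N^{\sigma+2/\beta}$. Together with the previous bound, this gives $\sigma\ge\sigma_2$.

\subsection{The global estimate}
Let $(p,q)$ be admissible with $q>2$, and suppose that \eqref{eq:str} holds with $s=\gamma$. For $\Gamma\ge0$ on $E_N$, apply it to the spectral decomposition of $\langle D\rangle^\gamma\Gamma\langle D\rangle^\gamma$. This gives \eqref{eq:loc} with $\sigma=2\gamma$. The conditions $\sigma_1\le2\gamma$ and $\sigma_2\le2\gamma$ then yield $\beta\le\beta_{d/2}$ and $\beta\le p$.

It remains to exclude $\beta=\beta_{d/2}$. For this value we have $\beta>1$ and $2\gamma+d/\beta=d$. For $\lambda_j\le N$, take
\[
f_j=(1+\lambda_j^2)^{-\gamma/2}e_j,\qquad\nu_j=(1+\lambda_j^2)^{-d/(2\beta)}.
\]
The $f_j$ are orthonormal in $H^\gamma$. At every time the density has integral
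\[
\sum_{\lambda_j\le N}(1+\lambda_j^2)^{-d/2}\approx\log N,
\]
whereas $\|\nu\|_{\ell^\beta}\approx(\log N)^{1/\beta}$. This contradicts \eqref{eq:str} as $N\to\infty$, and completes the proof of Theorem \ref{thm:main}. The density in this example is the same for every flow $e^{it\Delta^{\alpha/2}}$, which justifies Remark \ref{rem:corner}.

\end{document}
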